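\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\setcond}[2]{\left\{ #1 : #2 \right\}}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Describing Orbit Spaces of Compact Lie Groups by\\ the Least Number of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orbit space of a representation of a compact Lie group is cut out of the real points of the quotient variety by finitely many non-strict polynomial inequalities. We determine the least number of such inequalities for every compact Lie group and every representation. It is the greatest length of a chain of isotropy groups in which each group has index two in a subgroup of the next one. In particular, $d$ inequalities suffice for every $d$-dimensional orbit space. We also show that an invariant set given by $s$ polynomial inequalities can be given by $s$ invariant ones, which improves Br\"ocker's bound $s+1$.
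\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary 14P10, 14L24; Secondary 12D15, 57S15

\smallskip
\noindent\emph{Key words and phrases:} compact Lie group, fan, isotropy group, orbit space, semi-algebraic set, slice theorem, theorem of Procesi and Schwarz

\section{Introduction}

Throughout, $K$ is a compact Lie group with Lie algebra $\fk$. It acts orthogonally on a finite-dimensional Euclidean space $V$ with scalar product $\sprod{\cdot}{\cdot}$ and norm $|\cdot|$. The stabilizers $K_x$, $x\in V$, are the \emph{isotropy groups}. The fixed space of a subgroup $H$ is $V^H$, and a subscript $\C$ indicates complexification.

Fix homogeneous generators $\pi_1,\ldots,\pi_m$ of positive degree of the algebra $\R[V]^K$ of invariant polynomials, and put $\pi:=(\pi_1,\ldots,\pi_m)$. The relations among the generators define the quotient variety $Y$, whose coordinate ring is $\R[V]^K$. The map $\pi$ identifies $V/K$ with the set
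\[
Z:=\pi(V)\subseteq Y(\R),
\]
called the \emph{orbit space}. Procesi and Schwarz \cite{PS} proved that $Z$ is a basic closed semi-algebraic set, that is,
\begin{equation}\label{descr}
Z=\setcond{y\in Y(\R)}{p_1(y)\ge0,\ldots,p_s(y)\ge0}
\end{equation}
for suitable $p_1,\ldots,p_s\in\R[V]^K$. Let $s(V,K)$ be the least $s$ for which \eqref{descr} is possible.

The problem of how many inequalities are needed was taken up by Br\"ocker \cite{Br98}; see also \cite[Section~2]{CKS} and \cite[Section~1]{MRS}. The following is known.
\begin{itemize}
\item The description in \cite{PS} gives $s(V,K)\le m$. The theorem of Br\"ocker and Scheiderer \cite{Br84,Sch} gives $s(V,K)\le d(d+1)/2$, where $d:=\dim Y$.
\item If a subset of lower dimension is neglected, the number of inequalities can be bounded in terms of the group alone \cite{Br98}. For finite $K$ the bound is the largest rank of an elementary abelian $2$-subgroup.
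\item Moustrou, Riener and Schabert \cite{MRS} constructed such generic descriptions for some classes of finite groups. Answering a question of Br\"ocker, they also showed that an exact description can need more inequalities, already for the cyclic group of order four.
\end{itemize}

In this paper we determine $s(V,K)$ in all cases. For closed subgroups $H,H'$ of $K$ we write $H\prec H'$ if $H$ has index two in some subgroup of $H'$.

\begin{theorem}\label{thm:orbit}
Let $K$ be a compact Lie group acting orthogonally on $V$. Then $s(V,K)$ is the largest $\ell\ge0$ for which there is a chain of isotropy groups
\begin{equation}\label{chain}
H_0\prec H_1\prec\cdots\prec H_\ell .
\end{equation}
In particular, $s(V,K)\le\dim Y$.
\end{theorem}

One consequence is that for $\dim K>0$ no bound on $s(V,K)$ in terms of $K$ alone exists, in contrast to the generic problem; see Section~\ref{sec:ex}.

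The second topic of \cite{Br98} is the description of symmetric sets by invariant polynomials. Br\"ocker showed that a $K$-stable basic set given by $s$ inequalities can be given by $s+1$ invariant ones. The extra inequality is never needed.

\begin{theorem}\label{thm:inv}
Let $W\subseteq V$ be a $K$-stable real algebraic set. Let $f_1,\ldots,f_s\in\R[V]$ be such that
\[
C:=\setcond{x\in W}{f_1(x)\ge0,\ldots,f_s(x)\ge0}
\]
is $K$-stable. Then there exist $p_1,\ldots,p_s\in\R[V]^K$ with
\[
C=\setcond{x\in W}{p_1(x)\ge0,\ldots,p_s(x)\ge0}.
\]
The same holds with strict inequalities in both descriptions.
\end{theorem}

Both upper bounds come from Proposition~\ref{criterion}, a criterion based on Br\"ocker's theory of fans. We verify its hypotheses by the Kempf--Ness theorem and an induction over slice representations. The proofs give no bounds on the degrees of the $p_j$.

Section~\ref{sec:ex} evaluates the formula for several families of representations. Theorem~\ref{thm:orbit} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:inv} in Section~\ref{sec:inv}.

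\section{Examples of minimal descriptions}\label{sec:ex}

Let $O(n)$ act on $r$-tuples of vectors of $\R^n$. Up to conjugacy the isotropy groups are the $O(j)$ with $n-\min\{n,r\}\le j\le n$, and $O(j)\prec O(j+1)$. Hence $\min\{n,r\}$ inequalities are necessary and sufficient. For $SO(n)$ the number is $\min\{n-1,r\}$, because $SO(0)=SO(1)$, while $SO(j)$ has index two in $S(O(j)\times O(1))$ for $j\ge1$.

Let a torus act on $\C^r$ with weights $w_1,\ldots,w_r$. The isotropy groups are the annihilators of the lattices spanned by subsets of the weights. So $s(V,K)$ is the greatest length of a chain of such lattices in which every index is even or infinite. For the circle with odd weights one inequality suffices. For the circle with weights $1,2,4,\ldots,2^{r-1}$ one needs exactly $r$.

The last example carries over to every $K$ of positive dimension. Such a group contains a circle, and hence cyclic groups of orders $1,2,\ldots,2^r$ that form a chain. Every closed subgroup is an isotropy group in some representation \cite[Chapter~0]{Bredon}. A direct sum of such representations has $s(V,K)\ge r$. For finite $K$, on the other hand, \eqref{chain} forces $2^\ell$ to divide the order of $K$. Thus $\sup_V s(V,K)$ is finite if and only if $K$ is finite.

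Finally, let $P$ be a $d$-polytope in $\R^d$ that is stable under a finite orthogonal group. By \cite{AB}, $P$ is described by $d$ polynomial inequalities. Theorem~\ref{thm:inv} shows that these $d$ polynomials can be chosen invariant.

\section{The proof}\label{sec:proof}

\subsection{Preliminaries}

All fields contain $\R$. We refer to \cite[Chapters~7 and~10]{BCR} for the real spectrum and to \cite{EP} for valuations.

Let $A$ be a finitely generated $\R$-algebra. A point $\alpha\in\Sper A$ consists of a prime ideal $\fp=\supp\alpha$ and an ordering of the residue field $\kappa(\fp)$. The real closure is denoted by $R_\alpha$. In the constructible topology $\Sper A$ is compact, and sets defined by finitely many sign conditions are open and closed. Semi-algebraic sets are identified with the corresponding subsets of the real spectrum.

Let $O$ be a valuation ring of $\kappa(\fp)$ that is convex for $\alpha$ and contains the image of $A$. The induced ordering of its residue field gives a point $\beta\in\Sper A$, called a \emph{specialization} of $\alpha$. Then $f(\alpha)\ge0$ implies $f(\beta)\ge0$. The valuation rings that are convex for a given ordering form a chain, and every overring of one of them is again convex.

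We regard orderings of a field $E$ as characters $E^*\to\{\pm1\}$. A \emph{fan} of $E$ is a finite non-empty set $F$ of orderings that is closed under triple products. It is an affine space over $\mathbb{F}_2$, on which the sign of any $a\in E^*$ is an affine function. If $F$ meets a set $S$ defined by finitely many simultaneous inequalities, then $F\cap S$ is an affine subspace. Its codimension is the \emph{index} $\ind F$; the set $S$ will be clear from the context.

A valuation ring is \emph{compatible} with $F$ if it is convex for all $\alpha\in F$. The induced orderings of the residue field then form a fan $\bar F$, and the map $F\to\bar F$ is affine. We need Br\"ocker's trivialization theorem and his generation formula, for which we refer to \cite{Br84}, \cite[Chapters~IV--VI]{ABR} and \cite{Mar}.

\begin{theorem}[Br\"ocker]\label{broecker}
Let $E$ be a field.
\begin{enumerate}[I.]
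\item Every fan $F$ of $E$ is compatible with a valuation ring for which $\bar F$ has at most two elements.
\item Let $S\subseteq X$ be sets of orderings of $E$, each defined by finitely many simultaneous inequalities, and let $k\ge1$. If $\ind F\le k$ for every fan $F\subseteq X$ meeting $S$, then $S=X\cap\{a_1>0,\ldots,a_k>0\}$ for some $a_1,\ldots,a_k\in E^*$.
\end{enumerate}
\end{theorem}

We turn to the group action. The \emph{slice} at $x\in V$ is the $K_x$-module $N_x:=(\fk x)^\perp$. A vector $u+\ii v\in V_\C$ with $u,v\in V$ is \emph{minimal} if $v\in N_u$. In the next theorem, Part~I is classical \cite{Bredon}, Part~II is the Kempf--Ness theorem \cite{KN,PS}, Part~III is from \cite{PS}, and Part~IV is Luna's slice theorem \cite{Luna}.

\begin{theorem}\label{invariant}
The following statements hold.
\begin{enumerate}[I.]
\item There are finitely many conjugacy classes of isotropy groups. For $x\in V$ and all sufficiently small $w\in N_x$ one has $K_{x+w}=(K_x)_w$.
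\item The map $\pi\colon V_\C\to Y(\C)$ is onto, and the closure of each $K_\C$-orbit contains a minimal vector. The minimal vectors in a fibre of $\pi$ form one $K$-orbit. A minimal vector $z$ has a closed $K_\C$-orbit, with stabilizer $(K_z)_\C$.
\item The set $Z$ consists of the points of $Y(\R)$ at which the matrix of the invariants $\sprod{\nabla\pi_i}{\nabla\pi_j}$ is positive semidefinite.
\item For $x\in V$, the map $w\mapsto x+w$ induces a morphism from the quotient variety of $N_x$ by $K_x$ to $Y$ which is \'etale at the origin.
\end{enumerate}
\end{theorem}

Real numbers are all non-negative if and only if all their elementary symmetric functions are; see Bernig \cite{Ber} and \cite[Proposition~3.2]{AH}. Applied to eigenvalues, this turns the condition in Part~III into $m$ polynomial inequalities. Part~II and homogeneity show that $\pi$ is proper on the set of minimal vectors, and that $|z|\le c(1+|\pi(z)|^2)$ on this set for a constant $c$.

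Compact Lie groups are real algebraic groups. By Tarski's principle, the statements above remain true over every real closed field $R$, with $R(\ii)$ in place of $\C$. For Part~IV we use that Luna's theorem holds over every algebraically closed field of characteristic zero. Each isotropy group in $V(R)$ is conjugate to $H(R)$ for an isotropy group $H$ in $V$. We use this transfer without further comment.

The following remark is used twice. Let $H$ be a closed subgroup and $u,v\in V^H$. The linear form $\xi\mapsto\sprod{\xi u}{v}$ on $\fk$ is $H$-invariant. Therefore
\begin{equation}\label{central}
\sprod{\xi u}{v}=0\ \text{ for all }\xi\in\fk^H\quad\Longrightarrow\quad v\in N_u .
\end{equation}
Here $\fk^H$ is the Lie algebra of the centralizer of $H$.

\begin{lemma}\label{strata}
Let $H$ be a closed subgroup and let $z=u+\ii v$ be minimal.
\begin{enumerate}[(a)]
\item The set $Y_H:=\pi(V^H_\C)$ is Zariski closed and irreducible. It contains $\pi(z)$ if and only if $K_z$ contains a conjugate of $H$.
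\item The group $K_z$ is an isotropy group.
\item Suppose that $\pi(z)$ is real. If $v=0$, then $\pi(z)\in Z$. If $v\neq0$, then $\pi(z)\notin Z$ and $K_z\prec K_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Theorem~\ref{invariant}.II to the centralizer of $H$ acting on $V^H$. By \eqref{central}, every orbit closure of the complexified centralizer in $V^H_\C$ contains a vector that is minimal for $K$. So $Y_H$ is the image of the set of minimal vectors in $V^H_\C$. This proves the second claim. By properness, the constructible set $Y_H$ is closed in the Euclidean topology, and hence Zariski closed. It is irreducible as the image of a vector space.

(b) We have $K_z=(K_u)_v=K_{u+\varepsilon v}$ for small $\varepsilon>0$.

(c) Real vectors are minimal, so $\pi(z)\in Z$ if and only if $v=0$. The vector $u-\ii v$ is minimal and has the same image as $z$. Hence some $\tau\in K_u$ satisfies $\tau v=-v$. If $v\ne0$, then $K_z$ has index two in $\setcond{g\in K_u}{gv=\pm v}$.
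\end{proof}

For an isotropy group $H$, let $\lambda(H)$ be the greatest length of a chain \eqref{chain} with $H\subseteq H_0$. This number depends only on the conjugacy class of $H$. For isotropy groups $H,H'$ we have
\begin{equation}\label{mono}
H\subseteq H'\ \Rightarrow\ \lambda(H)\ge\lambda(H'),\qquad H\prec H'\ \Rightarrow\ \lambda(H)>\lambda(H').
\end{equation}

Let $y\in Y(E)$, where $E$ has an ordering $\alpha$. Choose a minimal vector $z$ over $R_\alpha(\ii)$ with $\pi(z)=y$. The \emph{type} of $y$ is the conjugacy class of $K_z$, and we put $\lambda(y):=\lambda(K_z)$. By Lemma~\ref{strata}(a) the type is determined by the varieties $Y_H$ that contain $y$. It is therefore independent of $\alpha$ and unchanged by field extensions.

\subsection{Lemmas on level functions}

In this subsection $A$ is any finitely generated $\R$-algebra, and $S\subseteq X$ are basic closed subsets of $\Sper A$. A fan \emph{over} a prime $\fp$ is a fan of $\kappa(\fp)$. If a valuation ring compatible with $F$ contains the image of $A$, the resulting specializations of the points of $F$ form a fan $F'$. We then say that $F$ \emph{specializes} to $F'$.

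Let $\omega\colon\Spec A\to\{0,\ldots,s\}$ be a function. We write $\omega(\alpha)$ and $\omega(F)$ for its value at the support. We call $\omega$ a \emph{level function} for $(X,S)$ if the following conditions hold.
\begin{enumerate}[(L1)]
\item Each set $\{\omega\le j\}$ is Zariski closed.
\item If a fan $F\subseteq X$ meets $S$, then $\ind F\le\omega(F)$.
\item If such a fan specializes to a fan $F'\subseteq S$, then $\ind F\le\omega(F)-\omega(F')$.
\item If $\alpha\in X\setminus S$, then $\omega(\alpha)\ge1$, and $\omega(\beta)<\omega(\alpha)$ for every specialization $\beta\in S$ of $\alpha$.
\end{enumerate}
A fan $F\subseteq X$ is \emph{full} if it meets $S$ and $\ind F=\omega(F)$.

\begin{lemma}\label{full}
Let $\omega$ be a level function. If a full fan $F$ specializes to $F'$, then $F'$ is full.
\end{lemma}
\begin{proof}
The fan $F'$ lies in $X$ and meets $S$. Let $\Phi\subseteq F$ be the preimage of $F'\cap S$. It is a fan of codimension $\ind F'$ in $F$, and it contains $F\cap S$. By (L3),
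\[
\ind F'=\ind F-\ind\Phi\ge\omega(F)-\bigl(\omega(F)-\omega(F')\bigr)=\omega(F').
\]
The opposite inequality is (L2).
\end{proof}

The next lemma provides one polynomial that lowers all positive levels at once. Its proof pastes polynomials along subvarieties by a \L ojasiewicz inequality, a technique familiar from the theorem of Br\"ocker and Scheiderer \cite{ABR,BCR}.

\begin{lemma}\label{first}
Let $\omega$ be a level function. There is a $p\in A$, non-negative on $S$, such that the following holds for every prime $\fp$ with $\omega(\fp)\ge1$.
\begin{enumerate}[(a)]
\item One has $p>0$ at all points of $S$ over $\fp$.
\item If $\omega(\fp)=1$, then $p<0$ at all points of $X\setminus S$ over $\fp$.
\item On every full fan over $\fp$, the element $p$ takes a negative value.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that (b) implies (c) when $\omega(\fp)=1$. Put $T_0:=\{\omega=0\}$. Let $g$ be the sum of the squares of a set of generators of the ideal of $T_0$. Then $g(\alpha)=0$ if and only if $\supp\alpha\in T_0$.

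We show by Noetherian induction that for every closed set $T\supseteq T_0$ there is a $p\ge0$ on $S$ satisfying (a)--(c) for all $\fp\in T\setminus T_0$. For $T=T_0$ take $p=0$. Otherwise let $\fp_0\notin T_0$ be the generic point of a component of $T$, and put $k:=\omega(\fp_0)$.

\emph{Step 1: the generic solution.} By (L2) and Theorem~\ref{broecker}.II there are $a_1,\ldots,a_k\in A\setminus\fp_0$ such that
\begin{equation}\label{generic}
S=X\cap\{a_1>0,\ldots,a_k>0\}
\end{equation}
holds over $\fp_0$. By the Artin--Schreier theorem, $a_1$ lies in the preordering of $\kappa(\fp_0)$ generated by the polynomials that define $S$. After multiplying $a_1$ by a square and changing it modulo $\fp_0$, we may therefore assume that $a_1\ge0$ on all of $S$.

By compactness, \eqref{generic} holds over all primes in a non-empty open subset of the closure of $\fp_0$. Hence there is an $h\in A\setminus\fp_0$ with the following properties: it is divisible by $a_1\cdots a_k$; it vanishes on $\{\omega\le k-1\}$ and on the other components of $T$; and \eqref{generic} holds over $T\setminus T'$, where $T':=T\cap\{h=0\}$. We have $T_0\subseteq T'\subsetneq T$, and $\omega=k$ on $T\setminus T'$. Let $p'$ be given by the induction hypothesis for $T'$.

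\emph{Step 2: the set where $p'$ has to be corrected.} If $k=1$, let $B$ be the set of points $\alpha\in X\setminus S$ over $T\setminus T'$ with $p'(\alpha)\ge0$. If $k\ge2$, let $B$ be the union of all fans $F\subseteq X$ over primes of $T\setminus T'$ such that $p'\ge0$ on $F$ and the signs of $a_1,\ldots,a_k$ map $F$ bijectively onto $\{\pm1\}^k$. These fans are full by \eqref{generic}.

The set $B$ is compact in the constructible topology. This is clear for $k=1$. For $k\ge2$, label the points of each fan by their sign vectors. Equality of supports and the triple product relations can be tested on one element of $A$ at a time. So the labelled fans form a closed subset of $(\Sper A)^{2^k}$, and $B$ is the union of its projections.

We claim that no $\alpha\in B$ has a specialization $\beta$ with $h(\beta)=0$ and $g(\beta)\ne0$. Suppose that $\beta$ is such a specialization, so that $\supp\beta\in T'\setminus T_0$.

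Let $k=1$. Then $\omega(\beta)=1$, and (L4) gives $\beta\in X\setminus S$. Hence $p'(\beta)<0$ and $p'(\alpha)<0$, a contradiction.

Let $k\ge2$, and let $F\ni\alpha$ be one of the fans defining $B$. Let $O_1$ be a valuation ring inducing $\beta$, and let $O$ be the ring given for $F$ by Theorem~\ref{broecker}.I. Both are convex for $\alpha$, so one contains the other. The larger one, $O_2$, is compatible with $F$ and contains the image of $A$. Its centre $\fq$ in $A$ is contained in $\supp\beta$, so $\fq\in T\setminus T_0$.
\begin{itemize}
\item If $h\notin\fq$, then $O_2=O$ and all $a_i$ are units of $O$. They have at most two sign vectors on $F$, which contradicts $2^k\ge4$.
\item If $h\in\fq$, then by Lemma~\ref{full} the fan $F$ specializes to a full fan over $\fq\in T'\setminus T_0$. Thus $p'$ takes a negative value on that fan, and therefore on $F$. This contradicts the choice of $F$.
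\end{itemize}
The claim is proved.

\emph{Step 3: pasting.} Write $h=a_1c$. Let $x_1,\ldots,x_r$ generate $A$, and let $\rho$ be a power of $2+\sum x_j^2$ that bounds $2$, $g$, $|c|$ and $|p'|$ on $\Sper A$. At a point $\alpha\in B$ we have $g>0$, and every element of $A[1/g]$ is bounded by a power of $\theta:=\rho^2/g\ge2$. The convex hull of the image of $A[1/g]$ is a valuation ring in which $g$ is a unit. By the claim, $h$ is a unit as well. Hence $|h|\ge\theta^{-n}$ at $\alpha$ for some $n\ge1$. By compactness one $n$ serves for all of $B$. Put
\[
p:=g^{3n}p'+\rho^{6n+3}h^2a_1 .
\]
On $B$ we have
\[
|\rho^{6n+3}h^2a_1|\ge\rho^{6n+2}|h|^3\ge\rho^2g^{3n}>|g^{3n}p'|,
\]
so $p$ has the sign of $a_1$ there.

Clearly $p\ge0$ on $S$. Over $T'\setminus T_0$ the element $p$ has the sign of $p'$, so (a)--(c) hold there. Let $\fp\in T\setminus T'$. Then (a) holds by \eqref{generic}. If $k=1$ and $\alpha\in X\setminus S$ lies over $\fp$, then $a_1(\alpha)<0$. Either $p'(\alpha)<0$ or $\alpha\in B$, and in both cases $p(\alpha)<0$. This is (b).

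Let $k\ge2$ and let $F$ be a full fan over $\fp$. By \eqref{generic}, the affine map $F\to\{\pm1\}^k$ given by the signs of the $a_i$ is onto. After passing to a subfan we may assume that it is bijective. If $p'\ge0$ on $F$, then $F\subseteq B$, and $p$ is negative wherever $a_1$ is. Otherwise the signs of $p'$ and $a_1$ are non-trivial characters of $F=\{\pm1\}^k$, because both are positive at the point of $F\cap S$. Two non-trivial characters take the value $-1$ at a common point, and there $p<0$. This proves (c).
\end{proof}

\begin{proposition}\label{criterion}
Let $\omega$ be a level function for $(X,S)$ with values in $\{0,\ldots,s\}$. Then there are $p_1,\ldots,p_s\in A$ with $S=X\cap\{p_1\ge0,\ldots,p_s\ge0\}$. They can be chosen so that $p_j>0$ on $S\cap\{\omega\ge j\}$.
\end{proposition}
\begin{proof}
If $s=0$, then $X=S$ by (L4). For $s\ge1$ let $p_1$ be given by Lemma~\ref{first}. By induction it suffices to check that $\omega_1:=\max\{\omega-1,0\}$ is a level function for $(X_1,S)$, where $X_1:=X\cap\{p_1\ge0\}$.

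Condition (L1) is clear. A fan $F\subseteq X_1$ with $\omega(F)\ge1$ is not full for $\omega$, by Lemma~\ref{first}(c). This gives (L2). In (L3) the right-hand side is unchanged if $\omega(F')\ge1$, and the case $\omega(F')=0$ follows from (L2). Every $\alpha\in X_1\setminus S$ has $\omega(\alpha)\ge2$ by Lemma~\ref{first}(b), and (L4) follows.
\end{proof}

For polytopes, descriptions with the analogous positivity property appear at the end of \cite{AB}.

\subsection{Lemmas on lifts of fans}

Let $y\in Y(E)$. An ordering $\alpha$ of $E$ is said to \emph{belong to $Z$} if $y\in Z(R_\alpha)$. In this way $F\cap Z$ and $\ind F$ are defined for fans $F$ of $E$. An \emph{extension} of $F$ is a fan $F'$ of a field $E'\supseteq E$ that restricts onto $F$. Passing to an extension does not change the index.

Suppose that $F\subseteq Z$, and let the isotropy group $H$ represent the type of $y$. A \emph{lift} of $(y,F)$ consists of an extension $F'$ to a field $E'$ and a vector $x\in V^H(E')$ with $\pi(x)=y$. The stabilizer of $x$ contains $H$ and is conjugate to $H$, so it equals $H$. We shall show that lifts always exist.

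\begin{lemma}\label{two}
If $F\subseteq Z$ has at most two elements, then $(y,F)$ has a lift.
\end{lemma}
\begin{proof}
Let $F=\{\alpha_1,\alpha_2\}$, with real closures $R_1,R_2$. Let $P$ be the reduced fibre of $V^H\to Y$ over $y$. This $E$-variety has points $x_1\in P(R_1)$ and $x_2\in P(R_2)$. Let $L$ be the normalizer of $H$ in $K$.

Over the algebraic closure $R_1(\ii)$ of $E$, the variety $P$ is a single $L_\C$-orbit. Indeed, let $z\in P$. As in the proof of Lemma~\ref{strata}(a), the closure of $L_\C z$ contains a minimal vector. This vector has the form $gx_1$ with $g\in K(R_1)$. It is fixed by $H$, so $g\in L(R_1)$. Thus $L_\C x_1$ lies in the closure of $L_\C z$. But $L_\C x_1$ has the largest possible dimension $\dim L/H$, so the two orbits coincide.

In particular $P$ is smooth. Since $L$ meets every component of $L_\C$, we can move $x_2$ by an element of $L$ into the $E$-irreducible component $P_1$ that contains $x_1$. The smooth variety $P_1$ has points in both $R_1$ and $R_2$. Hence both orderings extend to its function field $E'$. Any set of one or two orderings is a fan, and the generic point of $P_1$ is the required vector.
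\end{proof}

We use the Baer--Krull theorem \cite[Section~2.2]{EP} in the following form. Let $O$ be a valuation ring with value group $\Gamma$, and choose elements $t_j$ whose values form a basis of $\Gamma/2\Gamma$. The orderings for which $O$ is convex correspond bijectively to pairs consisting of an ordering of the residue field and a choice of signs for the $t_j$. This correspondence respects triple products.

For an isotropy group $H=K_x$ let $N:=N_x$ be the slice representation. The objects $Y,\pi,Z,\lambda$ for the action of $H$ on $N$ carry the subscript $N$. By Theorem~\ref{invariant}.I, the isotropy groups in $N$ are isotropy groups in $V$. A vector over an ordered field is \emph{infinitesimal} over a subfield if its coordinates are smaller in absolute value than every positive element of that subfield.

\begin{lemma}\label{slice}
Let $F$ be a fan of $E$ that meets $Z$ and is compatible with $O$. Let $y\in Y(O)$ have residue $\bar y$. Suppose that $(\bar y,\bar F)$ has a lift, given by a fan $\bar F'$ of a field $k'$ and a vector $z\in V^H(k')$. Then $N(k')$ can be identified with $N_z$. Moreover, there are an extension $F'$ of $F$ to a field $E'\supseteq k'$, which restricts to $\bar F'$ on $k'$, and a point $y_1\in Y_N(E')$ with the following properties.
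\begin{enumerate}[(a)]
\item If $\pi_N(w)=y_1$ over a field containing $E'$, then $\pi(z+w)=y$. The vector $w$ is infinitesimal over $k'$ for every ordering that extends an element of $F'$.
\item For $\alpha\in F'$ one has $y\in Z(R_\alpha)$ if and only if $y_1\in Z_N(R_\alpha)$.
\item A group representing the type of $y_1$ represents the type of $y$, and $\lambda(y)\ge\lambda_N(y_1)+\lambda(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $H$-modules $N(k')$ and $N_z$ are both complements in $V(k')$ to a copy of $(\fk/\mathfrak{h})\otimes k'$, where $\mathfrak h$ is the Lie algebra of $H$. By semisimplicity they are isomorphic.

Extend $(E,O)$ to a henselian valued field $(E',O')$ with the same value group and with residue field $k'$. Since the residue characteristic is zero, we may regard $k'$ as a subfield of $O'$ containing $\R$. Let $F'$ be the set of orderings of $E'$ for which $O'$ is convex, which restrict to an element of $F$, and which induce an element of $\bar F'$. By the Baer--Krull theorem, $F'$ is the fibre product of $F$ and $\bar F'$ over $\bar F$. So it is a fan that restricts onto both.

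By Theorem~\ref{invariant}.IV, the map $w\mapsto z+w$ induces a morphism $\varphi\colon Y_N\to Y$ over $k'$ that is \'etale at $0$, with $\varphi(0)=\bar y$. As $O'$ is henselian, there is a point $y_1\in Y_N(O')$ with residue $0$ and $\varphi(y_1)=y$. If $\pi_N(w)=y_1$, the invariant $|w|^2$ lies in the maximal ideal of $O'$. This gives (a), and also the ``if'' part of (b).

Conversely, let $y=\pi(x)$ with $x\in V(R_\alpha)$. Replace $x$ by a point of its orbit nearest to $z$. Then $w:=x-z$ lies in $N_z$. The difference $\pi(x)-\pi(z)=y-\bar y$ is infinitesimal over $k'$, and hence over the real closure of $k'$ in $R_\alpha$. Since $\pi$ is proper on $V$ and separates orbits, $w$ is infinitesimal over $k'$ too. Thus $\pi_N(w)$ and $y_1$ are points over the convex hull of $k'$ in $R_\alpha$. Both have residue $0$, and both are mapped to $y$ by $\varphi$. As $\varphi$ is \'etale at $0$, they are equal. This proves (b).

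For $\alpha\in F'\cap Z$ and $w$ as above, Theorem~\ref{invariant}.I gives $K_{z+w}=H_w$. This is the first part of (c). For the second part, take a chain $H_0\prec\cdots\prec H_r$ in $N$ with $H_w\subseteq H_0$, and a chain $H_0'\prec\cdots\prec H'_t$ in $V$ with $H\subseteq H_0'$. Since $H_r\subseteq H_0'$, replacing $H_r$ by the second chain gives a chain of length $r+t$.
\end{proof}

To obtain a proper subgroup $H$ we rescale the point first. Alternating rescaling with the slice theorem is the method used in \cite{AKLM} for lifting curves. For $c\in E^*$ put $c\cdot y:=(c^{\deg\pi_j}y_j)_j$. This operation preserves types and membership in $Z$. Let $\nu$ denote the invariant $x\mapsto|x|^2$.

\begin{lemma}\label{scale}
Let $V^K=0$, let $y\in Y(E)$ be non-zero, and let $F$ be a fan meeting $Z$. Then there are a number $e\in\{0,1\}$ and a subfan $F_+\supseteq F\cap Z$ of codimension at most $e$ in $F$, together with an extension $F_1$ of $F_+$ to a field $E_1$, a valuation ring $O_1$ compatible with $F_1$, and $c\in E_1^*$, such that the following holds.
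\begin{enumerate}[(a)]
\item The residue fan $\bar F_1$ has at most two elements.
\item The point $c\cdot y$ lies in $Y(O_1)$, and its residue $\eta$ has a type different from $K$.
\item If $e=1$, then $\nu(\eta)=1$ and $(-1)\cdot\eta=\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $t:=\nu(y)$ is positive on $F\cap Z$. Choose $O$ by Theorem~\ref{broecker}.I, and let $\Gamma$ be its value group.

If the value of $t$ lies in $2\Gamma$, put $e=0$, keep $E$, $F$ and $O$, and choose $c$ such that $c^2t$ is a unit.

Otherwise put $e=1$, $F_+:=F\cap\{t>0\}$, $E_1:=E(\sqrt t)$ and $c:=1/\sqrt t$. The ring $O$ has a unique extension $O_1$ to $E_1$, and the residue field is unchanged. Let $F_1$ consist of the extensions of the elements of $F_+$ for which $\sqrt t>0$. To see that $F_1$ is a fan compatible with $O_1$, include $t$ among the $t_j$ of the Baer--Krull theorem and replace it by $\sqrt t$. The automorphism $\sqrt t\mapsto-\sqrt t$ preserves $O_1$, is trivial on the residue field, and sends $c\cdot y$ to $(-c)\cdot y$.

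In both cases $\nu(c\cdot y)$ is a unit of $O_1$. At an ordering in $F_1\cap Z$ we have $c\cdot y=\pi(x)$ with $|x|^2\in O_1$. By convexity, $c\cdot y\in Y(O_1)$. Since $\nu(\eta)\ne0$ and $Y_K=\{0\}$, the type of $\eta$ is not $K$. If $e=1$, then $\nu(c\cdot y)=1$, and the automorphism gives the rest of (c).
\end{proof}

The next two proofs use induction on $K$, that is, on its dimension and then on its number of components. Splitting off $V^K$ changes $Y$ and $Z$ by a factor $V^K$ and leaves the isotropy groups unchanged. We may therefore assume that $V^K=0$.

\begin{proposition}\label{lift}
If $y\in Y(E)$ and $F\subseteq Z$, then $(y,F)$ has a lift.
\end{proposition}
\begin{proof}
The case $y=0$ is trivial. Otherwise apply Lemma~\ref{scale}; here $F_+=F$. Since $Z$ is closed, $\bar F_1\subseteq Z$. By Lemma~\ref{two}, the pair $(\eta,\bar F_1)$ has a lift $z\in V^H(k')$, where $H\ne K$. Apply Lemma~\ref{slice} to $c\cdot y$ and $F_1$. By induction the resulting pair $(y_1,F')$ has a lift $w$. By parts (a) and (c) of that lemma, $c^{-1}(z+w)$ is a lift of $(y,F)$.
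\end{proof}

\subsection{Index estimate and conclusion}

\begin{theorem}\label{index}
Let $y\in Y(E)$ and let $F$ be a fan of $E$ that meets $Z$.
\begin{enumerate}[I.]
\item One has $\ind F\le\lambda(y)$.
\item If $F$ is compatible with $O$, $y\in Y(O)$ and $\bar F\subseteq Z$, then $\ind F\le\lambda(y)-\lambda(\bar y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the situation of Part~II, and let $H$ represent the type of $\bar y$. By Proposition~\ref{lift} we can apply Lemma~\ref{slice}. If Part~I holds for $H$, we obtain
\[
\ind F=\ind F'\le\lambda_N(y_1)\le\lambda(y)-\lambda(H).
\]
So it suffices to prove Part~I. By induction we may use Part~II whenever the type of $\bar y$ is not $K$.

If $y=0$, then $\ind F=0$. Otherwise apply Lemma~\ref{scale}, so that $\ind F\le e+\ind F_1$. The fan $\bar F_1$ meets $Z$. Put $\delta:=0$ if $\bar F_1\subseteq Z$, and $\delta:=1$ otherwise. The preimage $\Phi\subseteq F_1$ of $\bar F_1\cap Z$ has codimension $\delta$ and contains $F_1\cap Z$. Part~II, applied to $\Phi$, gives
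\[
\ind F\le e+\delta+\lambda(y)-\lambda(\eta).
\]
It remains to show that $\lambda(\eta)\ge e+\delta$.

Choose an ordering in $\bar F_1$, outside $Z$ if $\delta=1$. Over its real closure, let $z=u+\ii v$ be a minimal vector with $\pi(z)=\eta$. Lemma~\ref{strata}(c) and \eqref{mono} give $\lambda(\eta)\ge\delta+\lambda(K_u)$. This finishes the proof if $e=0$.

Let $e=1$. Then $|u|^2-|v|^2=\nu(\eta)=1$, so $u\ne0$. The vector $-z$ is minimal and is also mapped to $\eta$. Hence $\tau u=-u$ for some $\tau\in K$. Thus $K_u$ has index two in the stabilizer of $\{u,-u\}$. So $K_u\prec K$, where $K$ is the isotropy group of the origin, and $\lambda(K_u)\ge1$.
\end{proof}

For the lower bound in the main theorem we count the polynomials that vanish on nested subspaces, as is done for faces of polytopes in \cite[Proposition~2.1]{GH} and for the cyclic group of order four in \cite{MRS}.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
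Along a chain \eqref{chain} the irreducible varieties $Y_{H_i}$ decrease strictly, by Lemma~\ref{strata}(a). So the greatest length $\ell$ of a chain is at most $\dim Y$.

\emph{Upper bound.} Let $A:=\R[V]^K$, and for $\fp\in\Spec A$ put
\[
\omega(\fp):=\min\setcond{\lambda(H)}{H\text{ an isotropy group with }\fp\in Y_H}.
\]
The finitely many varieties $Y_H$ are defined over $\R$ and cover $Y$. So $\omega$ takes values in $\{0,\ldots,\ell\}$ and satisfies (L1). If $\kappa(\fp)$ has an ordering and $y\in Y(\kappa(\fp))$ is the canonical point, then $\omega(\fp)=\lambda(y)$ by Lemma~\ref{strata}(a) and \eqref{mono}. Conditions (L2) and (L3) for $(\Sper A,Z)$ now follow from Theorem~\ref{index}.

For (L4), let $\alpha\notin Z$, and let $u+\ii v$ be a minimal vector over the corresponding point of $Y(R_\alpha)$. By Lemma~\ref{strata}(c), $\omega(\alpha)>\lambda(K_u)\ge0$. Let a convex valuation ring induce a specialization $\beta\in Z$ of $\alpha$, and pass to its convex hull in $R_\alpha$. The bound on the norm of minimal vectors shows that $u$ and $v$ have residues $\bar u$ and $\bar v$. The vector $\bar u+\ii\bar v$ is minimal and lies over $\beta$, so $\bar v=0$. Each set $K\cdot V^H$ is closed and semi-algebraic. Hence $K_{\bar u}$ contains a conjugate of $K_u$, and
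\[
\omega(\beta)=\lambda(K_{\bar u})\le\lambda(K_u)<\omega(\alpha).
\]
Proposition~\ref{criterion} now gives $s(V,K)\le\ell$.

\emph{Lower bound.} Assume \eqref{descr}, and regard the $p_j$ as polynomials on $V_\C$. Let $J(H)$ be the set of those $j$ for which $p_j$ vanishes on $V^H$. It suffices to show that $J(H)\subsetneq J(H')$ for isotropy groups $H\prec H'$. The inclusion is clear. Let $H$ have index two in the subgroup $H\cup\tau H$ of $H'$, and let $U\supseteq V^{H'}$ be the fixed space of this subgroup.

Let $u\in U$. Take $x\in V$ with $K_x=H$, and move it by the centralizer of $H$ as close to $u$ as possible. Then $x\in N_u$ by \eqref{central}. Hence $v:=x-\tau x$ is a non-zero vector in $V^H\cap N_u$ with $\tau v=-v$. For $t>0$, the element $\tau$ maps the minimal vector $u+\ii tv$ to its complex conjugate. So $\pi(u+\ii tv)$ is real, and it lies outside $Z$ by Lemma~\ref{strata}(c).

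Consequently there is a $j$ such that $p_j(u+\ii tv)<0$ for arbitrarily small $t>0$. Then $j\notin J(H)$. Since $p_j(u)\ge0$, we also get $p_j(u)=0$. Thus the vector space $U$ is covered by the zero sets of the $p_j$ with $j\notin J(H)$. One of these polynomials vanishes on all of $U$, and hence on $V^{H'}$.
\end{proof}

\section{Descriptions by invariant polynomials}\label{sec:inv}

\subsection{Preliminaries}

Let $W$, $C$ and $f_1,\ldots,f_s$ be as in Theorem~\ref{thm:inv}, with non-strict or with strict inequalities. We may assume that $s\ge1$. Every $K$-stable real algebraic set is the zero set of one invariant, namely the average of the sum of the squares of its equations. In particular, $X:=\pi(W)$ is a basic closed subset of $Z$.

The following lemma is due to Br\"ocker \cite{Br98}. We include a proof that treats both kinds of inequalities.

\begin{lemma}\label{finite}
The set $C$ is described in $W$ by finitely many invariant inequalities of the given kind.
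\end{lemma}
\begin{proof}
Let $K^0$ be the identity component, and normalize the Haar measure so that $K^0$ has measure one. The functions $g\mapsto f_i(gx)$ on $K^0$, for all $i$ and $x$, span a finite-dimensional space. Let $\mathcal N$ be the set of its elements of norm one that are non-positive on a set of measure at least $1/s$. The set $\mathcal N$ is compact. Each $\psi\in\mathcal N$ is analytic and non-zero, so it is negative somewhere.

By the Peter--Weyl theorem, for each $\psi\in\mathcal N$ there is a matrix coefficient $\chi$ of $K$, vanishing outside $K^0$, with $\int\psi\chi^2\,dg<0$. By compactness finitely many $\chi$ suffice for all $\psi$. Let $D$ be a finite-dimensional space of functions on $K$ that is stable under right translations and contains these $\chi$ and the indicator function of $K^0$. Let $M_i(x)$ be the symmetric operator on $D\subseteq L^2(K)$ associated with the quadratic form
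\[
\chi\mapsto\int_K f_i(gx)\chi(g)^2\,dg .
\]
For $h\in K$ the operators $M_i(hx)$ and $M_i(x)$ are conjugate. So the elementary symmetric functions of the eigenvalues of $M_i(x)$ are invariant polynomials in $x$.

If $x\in C$, all $M_i(x)$ are positive semidefinite, and in the strict case positive definite. If $x\in W\setminus C$, then for some $i$ the $i$-th inequality fails at $gx$ for all $g$ in a subset of $K^0$ of measure at least $1/s$. There are two possibilities. If $g\mapsto f_i(gx)$ is a positive multiple of an element of $\mathcal N$, then $M_i(x)$ is not positive semidefinite. Otherwise this function vanishes on $K^0$, we are in the strict case, and $M_i(x)$ is not positive definite. Hence the invariants above describe $C$.
\end{proof}

Let $q_1,\ldots,q_r$ be the invariants given by Lemma~\ref{finite}. For a component $K'$ of $K$ and a vector $x\in V(E)$ put
\[
I(x,K'):=\setcond{i}{f_i(gx)\ne0\text{ for some }g\in K'},\qquad \mu(x):=\min_{K'}\#I(x,K').
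\]
We call $g\in K'$ \emph{generic} for $x$ if $f_i(gx)\ne0$ for all $i\in I(x,K')$. By analyticity, the elements that are generic for finitely many given vectors form a dense open subset of $K'$.

\subsection{Proof of the second theorem}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Put $A:=\R[V]^K$.

\emph{Non-strict inequalities.} Let $S:=X\cap\{q_1\ge0,\ldots,q_r\ge0\}$. Over any real closed field, a vector $x$ lies in $C$ if and only if $\pi(x)\in S$. Indices are now taken with respect to $S$.

Each set $\{\mu\le j\}\subseteq V$ is algebraic and $K$-stable, so it is the zero set of an invariant $b_j$. Here $b_s=0$. Put $\omega(\fp):=\min\setcond{j}{b_j\in\fp}$. Then $\omega\le s$ and (L1) holds. If $x$ is a vector over an ordered field, the value of $\omega$ at $\pi(x)$ is $\mu(x)$. By Proposition~\ref{criterion} it suffices to check (L2)--(L4).

(L2) Let $F\subseteq X$ meet $S$, and let $x$ be a lift, given by Proposition~\ref{lift}. Choose $K'$ with $\#I(x,K')=\mu(x)$, and let $g\in K'$ be generic for $x$. Since $C$ is $K$-stable, an ordering of the extended fan belongs to $S$ if and only if
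\begin{equation}\label{signs}
f_i(gx)>0\qquad\text{for all } i\in I(x,K').
\end{equation}
Hence $\ind F\le\mu(x)=\omega(F)$.

(L3) Let $F$ specialize to a fan contained in $S$ by means of a valuation ring $O$. Lift the residue pair to a vector $z$ over a field $k'$. Then apply Lemma~\ref{slice}, and lift $y_1$ to a vector $w$. We obtain a lift $x=z+w$ of $F$. At every ordering of the extended fan, $z$ lies in $C$ and $w$ is infinitesimal over $k'$. Choose $K'$ as before, and let $g\in K'$ be generic for both $x$ and $z$. For $i\in I(z,K')$, the element $f_i(gz)\in k'$ is positive at all these orderings, and therefore so is $f_i(gx)$. Thus $I(z,K')\subseteq I(x,K')$, and the corresponding conditions in \eqref{signs} hold on the whole fan. It follows that
\[
\ind F\le\#I(x,K')-\#I(z,K')\le\mu(x)-\mu(z),
\]
which is (L3).

(L4) Let $\alpha\in X\setminus S$, and let $x\in W(R_\alpha)$ lie over $\alpha$. Choose $K'$ as before. For every $g\in K'$ we have $gx\notin C$, so some $f_i(gx)$ is negative. Hence $\mu(x)\ge1$. Let $\beta\in S$ be a specialization of $\alpha$. Since $|x|^2$ is an invariant, $x$ has a residue $\bar x$, which lies over $\beta$ and so belongs to $C$. Clearly $I(\bar x,K')\subseteq I(x,K')$. Take $g\in K'$ generic for $\bar x$, and take $i$ with $f_i(gx)<0$. Then $f_i(g\bar x)=0$, so $i\in I(x,K')\setminus I(\bar x,K')$. Thus $\mu(\bar x)<\mu(x)$.

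\emph{Strict inequalities.} Put $q:=q_1\cdots q_r$. In $\Sper A[1/q]$ consider the basic closed sets
\[
X':=X\cap\{q\ne0\},\qquad S:=X'\cap\{q_1\ge0,\ldots,q_r\ge0\}.
\]
Again $x\in C$ if and only if $\pi(x)\in S$. We claim that the constant $s$ is a level function for $(X',S)$.

Condition (L1) is trivial. The $q_j$ are units, so their signs do not change under specialization. This gives (L3) and (L4). If $F\subseteq X'$ meets $S$ and $x$ is a lift, then $S$ is cut out of the extended fan by the $s$ conditions $f_i(x)>0$. This gives (L2).

Proposition~\ref{criterion} yields $p_1,\ldots,p_s\in A[1/q]$ that are positive on $S$ and satisfy $S=X'\cap\{p_1>0,\ldots,p_s>0\}$. Multiply them by a high even power of $q$. They then lie in $A$ and vanish wherever $q$ does. So $C=\setcond{x\in W}{p_1(x)>0,\ldots,p_s(x)>0}$.
\end{proof}

\end{document}
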